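\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\parrays}{\mathcal A_P}
\newcommand{\wt}{\mathbf{wt}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of $s$-Positivity for the $P$-Array Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ehrhard refined Gasharov's $s$-positivity theorem by placing a crystal on the $P$-arrays of a (3+1)-free poset and expanding the character of each component in Schur functions. We give a short, self-contained proof of this result. The crystal operators turn out to be the classical bracketing rule, applied to the ladders formed by two adjacent rows. The arrays that are not $P$-tableaux then split into tails of crystal strings, and no tail contributes to the Schur expansion.
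\end{abstract}
\maketitle

\section{Introduction}
Stanley's chromatic symmetric function counts the proper colorings of a graph by the sizes of their color classes \cite{Sta95}. For the incomparability graph of a (3+1)-free poset $P$, Gasharov encoded the colorings as $P$-arrays and showed that the Schur coefficients count certain arrays called $P$-tableaux \cite{Gas96}. Shareshian and Wachs gave a graded version for natural unit interval orders \cite{SW16}.

Ehrhard found that Gasharov's formula holds on much smaller sets of arrays. He constructed a crystal on the $P$-arrays and proved that the Schur coefficients of each connected component count the $P$-tableaux in that component \cite[Theorem~6.2]{Ehr22}. His operators are read from the $r$ alignment, a placement of rows $r$ and $r+1$ produced by a sliding procedure. Most of his proof goes into controlling that procedure. He characterizes its output as the minimum of a poset of weak alignments, checks that the operators return $P$-arrays, and shows that each operator preserves the columns of the alignment. The Jacobi-Trudi identity and a sign-reversing involution then finish the argument. Blasiak, Eriksson, Pylyavskyy and Siegl later proved an expansion of the same form for $P$-Knuth classes of words, by an induction on flagged noncommutative Schur functions \cite{BEPS25}.

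In this paper we prove Ehrhard's theorem, for the same crystal and for every (3+1)-free poset, by a shorter route. We split the union of two adjacent rows into its ordinal summands, called ladders, and let each operator flip one ladder. The ladders do not depend on which entries lie in which row, so their invariance needs no proof and the crystal axioms take a few lines. The alignment is needed only to check that our operators are Ehrhard's, and this check concerns one array at a time. Weak alignments, the minimality theorem and both column preservation lemmas are therefore unnecessary. The (3+1)-free hypothesis enters the proof only through Lemma~\ref{lem:switch}, and the only outside result we use is the formula for a Schur polynomial as a quotient of alternants.

Our ingredients have precedents. Ladders were named by Kim and Pylyavskyy \cite{KP21} and are used in \cite{BEPS25}. Their linear order and their flips are described in \cite[Section~2.2]{Sie25}, and such flips already appear in \cite{SW16}. Ehrhard deduces from his construction that each operator flips one ladder \cite[Proposition~5.9]{Ehr22}, whereas we start from a direct rule that says which one. That rule is the standard bracketing rule \cite{BS17}, in the path form of Littelmann \cite{Lit95}. The use of the first defect of an array, and the case $h=1$ of the first half of Lemma~\ref{lem:switch}, go back to \cite{Gas96} and are also used in \cite{Ehr22}. Cancellation inside an alternant follows Littelmann \cite{Lit95} and Stembridge \cite{Ste02}.

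Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:ladders} proves two lemmas about pairs of chains. We construct the crystal in Section~\ref{sec:crystal} and identify it with Ehrhard's in Section~\ref{sec:align}. The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:spos}, and its graded version in Section~\ref{sec:nuio}. We do not revisit the separate results on two-row $P$-tableaux in \cite[Section~8]{Ehr22}.

\section{$P$-Arrays and Crystals}\label{sec:prelim}
Throughout, $(P,\le_P)$ is a finite \textbf{(3+1)-free} poset, meaning that no element is incomparable to all three members of a $3$-chain. We use this in the following form:
\begin{equation}\label{eq:free}
\text{if } u<_Pv<_Pw \text{ and } z\in P, \text{ then } u<_Pz \text{ or } z<_Pw.
\end{equation}
Indeed, if both conclusions fail, then $z$ is neither equal nor comparable to any of $u,v,w$.

\begin{definition}\cite{Gas96}
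A \textbf{$P$-array} $A$ distributes the elements of $P$ among rows $1,2,\ldots$ so that each row $r$ is a possibly empty chain $A_{r,1}<_PA_{r,2}<_P\cdots$. Its \textbf{weight} $\wt(A)$ is the sequence of row lengths. For $r\ge1$, we call the position $(r+1,c)$ a \textbf{defect} of $A$ if $A_{r+1,c}$ exists and $A_{r,c}$ either does not exist or is greater than $A_{r+1,c}$. A \textbf{$P$-tableau} is a $P$-array without defects.
\end{definition}

Rows are numbered from top to bottom, and $\parrays$ is the set of all $P$-arrays. The weight of a $P$-tableau is a partition. Reading row numbers as colors identifies $\parrays$ with the set of proper colorings of the incomparability graph $\inc(P)$. Its \textbf{chromatic symmetric function} is thus $X_{\inc(P)}=\sum_{A\in\parrays}x^{\wt(A)}$, where $x^{\mathbf a}=\prod_ix_i^{\mathbf a_i}$.

As in \cite{Ehr22}, a \textbf{crystal} on $\parrays$ consists of maps $e_r,f_r:\parrays\to\parrays\cup\{0\}$ for $r\ge1$ with two properties. First, for arrays $A$ and $B$ we have $f_r(A)=B$ exactly when $e_r(B)=A$. Second, in that case $x^{\wt(B)}=x^{\wt(A)}x_{r+1}/x_r$. Drawing an edge of color $r$ from each such $A$ to $B$ makes $\parrays$ a graph. The \textbf{character} of a connected component $C$ is $\ch(C)=\sum_{A\in C}x^{\wt(A)}$, and a \textbf{highest weight element} is an array on which every $e_r$ vanishes.

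For polynomials in $x_1,\ldots,x_N$, let $J=\sum_{\pi\in S_N}\operatorname{sgn}(\pi)\pi$ be the antisymmetrizer and let $\delta=(N-1,\ldots,1,0)$. For a partition $\lambda$ with at most $N$ parts, the Schur polynomial is \cite[Section~I.3]{Mac95}
\begin{equation}\label{eq:schur}
s_\lambda(x_1,\ldots,x_N)=J(x^{\delta+\lambda})/J(x^\delta).
\end{equation}

\section{Ladders}\label{sec:ladders}
In this section $a_1<_P\cdots<_Pa_m$ and $b_1<_P\cdots<_Pb_n$ are any two disjoint chains in $P$.

\begin{definition}
Let $0\le i\le m$ and $0\le j\le n$. The \textbf{height} of the pair $(i,j)$ is $j-i$. The pair is a \textbf{switch} if
\[
j=0,\quad\text{or}\quad i=m,\quad\text{or}\quad b_j<_Pa_{i+1}.
\]
A switch is a \textbf{cut} if in addition
\[
i=0,\quad\text{or}\quad j=n,\quad\text{or}\quad a_i<_Pb_{j+1}.
\]
\end{definition}

We order the pairs of a given height by their first coordinate.

\begin{lemma}\label{lem:switch}
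Suppose there is a switch of height $h$. If $h\ge0$, then the first such switch is a cut. If $h\ge n-m$, then the last such switch is a cut.
\end{lemma}
\begin{proof}
Let $(i,j)$ be a switch of height $h$ that is not a cut, so that $i\ge1$, $j<n$ and $a_i\not<_Pb_{j+1}$.

If $h\ge0$, then $j\ge1$. Either $j=1$, or \eqref{eq:free} applied to $b_{j-1}<_Pb_j<_Pb_{j+1}$ gives $b_{j-1}<_Pa_i$. So $(i-1,j-1)$ is an earlier switch.

If $h\ge n-m$, then $i<m$. Either $i+1=m$, or \eqref{eq:free} applied to $a_i<_Pa_{i+1}<_Pa_{i+2}$ gives $b_{j+1}<_Pa_{i+2}$. So $(i+1,j+1)$ is a later switch.
\end{proof}

Let $Q$ be the union of the two chains, and identify $(i,j)$ with $\{a_1,\ldots,a_i,b_1,\ldots,b_j\}$. The cuts are then exactly the subsets $L\subseteq Q$ such that every element of $L$ is less than every element of $Q\setminus L$. Any two cuts $L,L'$ are nested, since $u\in L\setminus L'$ and $v\in L'\setminus L$ would give $u<_Pv<_Pu$.

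\begin{definition}
Let $\emptyset=L_0\subsetneq L_1\subsetneq\cdots\subsetneq L_\ell=Q$ be the cuts. The \textbf{ladders} are the sets $K_p=L_p\setminus L_{p-1}$ for $1\le p\le\ell$.
\end{definition}

Every element of a ladder is less than every element of a later ladder. Note that the ladders depend only on $Q$, and not on its division into two chains.

\begin{lemma}\label{lem:ladder}
Suppose a ladder $K$ meets one of the two chains in $u_0<_P\cdots<_Pu_{t'}$ and the other in $v_1<_P\cdots<_Pv_t$, where $t'\ge t\ge0$. Then $t'=t$, and each $v_s$ is incomparable to both $u_{s-1}$ and $u_s$.
\end{lemma}
\begin{proof}
Consider $K$ by itself, with the $v$'s in the role of the $a$'s and the $u$'s in the role of the $b$'s. Since $K$ is a ladder, its only cuts are $(0,0)$ and $(t,t'+1)$. The pair $(t,t+1)$ is a switch, so there is a first switch of height $1$, and by Lemma~\ref{lem:switch} it must be $(t,t'+1)$. Hence $t'=t$. Moreover $(s-1,s)$ is not a switch for $1\le s\le t$, which says $u_{s-1}\not<_Pv_s$.

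The same argument in the dual poset, which is also (3+1)-free, gives $v_s\not<_Pu_s$. As $u_{s-1}<_Pu_s$, these two facts also exclude $u_s<_Pv_s$ and $v_s<_Pu_{s-1}$.
\end{proof}

\section{The $P$-Array Crystal}\label{sec:crystal}
From now on, given $A\in\parrays$ and $r\ge1$, we take $a_1,\ldots,a_m$ to be row $r$ of $A$ and $b_1,\ldots,b_n$ to be row $r+1$. Let $h_p$ be the height of the cut $L_p$. Then $h_0=0$ and $h_\ell=n-m$, and Lemma~\ref{lem:ladder} gives $|h_p-h_{p-1}|\le1$. Put
\[
\eps=\eps_r(A)=\max(h_0,\ldots,h_\ell),
\]
and call a cut of height $\eps$ a \textbf{peak}. To \textbf{flip} a ladder is to move each of its entries to the other of the two rows. Entries of different ladders are comparable, so the result is a $P$-array, and it has the same ladders.

\begin{definition}\label{def:ops}
The \textbf{raising operator} $e_r$ flips the ladder just before the first peak. The \textbf{lowering operator} $f_r$ flips the ladder just after the last peak. If there is no such ladder, the operator returns $0$.
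\end{definition}

Thus $e_r(A)=0$ exactly when $\eps=0$, and $f_r(A)=0$ exactly when $\eps=n-m$. In Fig.~\ref{fig:ladders} the heights are $0,1,0,1,0$, so $e_r$ flips $K_1$ and $f_r$ flips $K_4$.

\begin{figure}[ht]
\[
\begin{array}{c|c|c|c|c}
 & K_1&K_2&K_3&K_4\\ \hline
r & 2 & 5 & & 9\quad 11\\
r+1 & 1\quad 3 & & 7 & 10
\end{array}
\]
\caption{\label{fig:ladders} The ladders of two rows, where $u<_Pv$ means $u+1<v$.}
\end{figure}

\begin{proposition}\label{prop:strings}
These operators form a crystal. Its edges of color $r$ divide $\parrays$ into paths $A^0\to\cdots\to A^k$, in which $\eps_r(A^s)=s$ and $k=\wt(A^0)_r-\wt(A^0)_{r+1}$.
\end{proposition}
\begin{proof}
Suppose $f_r$ flips $K_p$. Then $h_{p-1}=\eps$, and $h_p=\eps-1$ is the largest of $h_p,\ldots,h_\ell$. The flip shortens row $r$ by one, lengthens row $r+1$ by one, and adds $2$ to each of $h_p,\ldots,h_\ell$. The new maximum is $\eps+1$ and is first attained at $L_p$, so $e_r$ flips $K_p$ back.

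Suppose $e_r$ flips $K_p$. Then $h_p=\eps$, and $h_{p-1}=\eps-1$ is the largest of $h_0,\ldots,h_{p-1}$. The flip subtracts $2$ from each of $h_p,\ldots,h_\ell$. The new maximum is $\eps-1$ and is last attained at $L_{p-1}$, so $f_r$ flips $K_p$ back.

We therefore have a crystal, and its edges of color $r$ form paths along which $\eps_r$ takes the values $0,1,2,\ldots$. If the two rows of $A^0$ have lengths $m$ and $n$, then those of $A^s$ have lengths $m-s$ and $n+s$. The path ends when $s=(n+s)-(m-s)$, that is, when $s=m-n$.
\end{proof}

We call such a path an \textbf{$r$-string}, and we call $\{A^1,\ldots,A^k\}$ its \textbf{tail}.

\begin{lemma}\label{lem:defect}
Row $r+1$ of $A$ has a defect if and only if $e_r(A)\ne0$. In that case its leftmost defect is $(r+1,c)$, where $(c-1,c)$ is the first cut of height $1$. In particular, an array is a highest weight element if and only if it is a $P$-tableau.
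\end{lemma}
\begin{proof}
For $c\le m+1$, the position $(r+1,c)$ is a defect exactly when $(c-1,c)$ is a switch. A defect with $c>m+1$ is never the leftmost one. So the leftmost defect corresponds to the first switch of height $1$, which by Lemma~\ref{lem:switch} is the first cut of height $1$. Such a cut exists exactly when $\eps\ge1$.
\end{proof}

\section{The $r$ Alignment}\label{sec:align}
We now check that this crystal is the one in \cite{Ehr22}. Nothing else depends on this section.

\begin{definition}\cite[Definitions~4.1 and~4.2]{Ehr22}
The \textbf{$r$ pre-alignment} of $A$ places $b_k$ in column $k$ of row $r+1$ and $a_k$ in column $\gamma_k$ of row $r$, where $\gamma_0=0$ and
\[
\gamma_k=1+\max(\gamma_{k-1},\beta_k),\qquad \beta_k=\#\{j\mid b_j<_Pa_k\}.
\]
An entry may \textbf{slide} into the next column to its right if that column is nonempty and contains no greater entry. The \textbf{$r$ alignment} is obtained by performing slides until none is possible. An entry is \textbf{lone} if it has a column of the $r$ alignment to itself.
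\end{definition}

Ehrhard always slides the rightmost entry that can move, but our argument applies to any order of slides. No entry can enter an empty column or the column of a greater entry. So the process terminates, and the entries of each row stay in distinct columns and in increasing order. Fig.~\ref{fig:align} gives an example.

\begin{figure}[ht]
\[
\begin{array}{|c|c|c|c|c|}\hline
2& &5&9&11\\ \hline
1&3&7&10& \\ \hline
\end{array}
\qquad\qquad
\begin{array}{|c|c|c|c|c|}\hline
 &2&5&9&11\\ \hline
1&3&7& &10\\ \hline
\end{array}
\]
\caption{\label{fig:align} The $r$ pre-alignment (left) and $r$ alignment (right) of the rows in Fig.~\ref{fig:ladders}.}
\end{figure}

\begin{definition}\label{def:ehr}\cite[Definitions~5.1 and~5.5]{Ehr22}
The \textbf{starting entry} for $\tilde f_r$ is the leftmost lone entry of row $r$, and for $\tilde e_r$ it is the rightmost lone entry of row $r+1$. If there is no such entry, the operator returns $0$. Otherwise, visit the entries of that row from the starting entry rightward, and stop at the first one that is less than every entry in the next column. The operator moves the visited entries, and all entries sharing a column with them, to the opposite row.
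\end{definition}

\begin{remark}
The stopping condition for lowering is printed in \cite{Ehr22} as the absence of an entry $b_i>_Pa_{p+t}$ in the next column, and similarly for raising. The proofs there use $\not>_P$, which is the condition above. The negation is necessary: without it, if row $r$ is $a_1<_Pa_2$ and row $r+1$ is a single element incomparable to both, lowering would not return a $P$-array.
\end{remark}

\begin{proposition}\label{prop:same}
We have $\tilde e_r=e_r$ and $\tilde f_r=f_r$.
\end{proposition}
\begin{proof}
Since $\eps\ge\max(0,n-m)$, Lemma~\ref{lem:switch} shows that no switch is higher than $\eps$, and that the first and last switches of height $\eps$ are the first and last peaks. The pair $(k-1,j)$ is a switch exactly when $j\le\beta_k$, so induction on $k$ gives
\begin{equation}\label{eq:gamma}
\gamma_k=k+\max\{j-i\mid (i,j)\text{ is a switch with }i<k\}\qquad(1\le k\le m).
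\end{equation}
All entries therefore start, and remain, in the first $d=m+\eps$ columns. If $(i,j)$ is a peak, then $\gamma_k=k+\eps$ for $k>i$, so the chain
\[
b_1<_P\cdots<_Pb_j<_Pa_{i+1}<_P\cdots<_Pa_m
\]
starts in columns $1,\ldots,d$. No member of this chain can be the first of them to slide, so none of them ever moves. We call them \textbf{pinned}. It follows that row $r+1$ has $d-m=\eps$ lone entries and row $r$ has $d-n=\eps-(n-m)$. Hence $\tilde e_r$ and $\tilde f_r$ vanish exactly when $e_r$ and $f_r$ do.

Now let $K$ be the ladder flipped by $e_r$ or $f_r$, with entries $u_0,\ldots,u_t$ and $v_1,\ldots,v_t$ as in Lemma~\ref{lem:ladder}. We claim that $u_0$ is the starting entry and that, if $c$ is its column, then $u_s$ and $v_s$ finish in column $c+s$ for $1\le s\le t$, while all earlier ladders finish left of column $c$. This suffices. For $s<t$ the column after $u_s$ contains $v_{s+1}$, which is incomparable to $u_s$, whereas the column after $u_t$ contains only entries of later ladders. So Definition~\ref{def:ehr} stops at $u_t$ and flips $K$.

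\textbf{Lowering.} Let $(i,j)$ be the last peak and put $c=j+1$. The entry $u_s=a_{i+1+s}$ is pinned in column $c+s$, and $b_1,\ldots,b_j$ are pinned in columns $1,\ldots,c-1$. In particular, the earlier ladders finish left of column $c$.

Suppose some $b_k$ with $k>j$ never slides, and take the largest such $k$. Then row $r+1$ of the alignment has no entry in column $k+1$. So either $k=d$, or column $k+1$ contains only the pinned entry $a_{k+1-\eps}$, which is greater than $b_k$ because $b_k$ cannot slide. In both cases $(k-\eps,k)$ is a switch of height $\eps$ after the last peak, which is impossible.

Thus every $b_k$ with $k>j$ finishes right of column $c$, and $u_0$ is the leftmost lone entry of row $r$. The entries $v_s=b_{j+s}$ cannot enter column $c+t+1$, since it is empty or holds a pinned entry of a later ladder. So they fill columns $c+1,\ldots,c+t$.

\textbf{Raising.} Let $(i,j)$ be the first peak and put $c=j-t$. The entry $u_s=b_{c+s}$ is pinned in column $c+s$, and $a_{i+1},\ldots,a_m$ are pinned in columns $c+t+1,\ldots,d$.

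We show by downward induction on $s$ that $v_s=a_{i-t+s}$ finishes in column $c+s$. The entries after $v_s$ in row $r$ finish in columns $c+s+1,\ldots,d$, so $v_s$ finishes in some column $k\le c+s$. If $k<c+s$, then column $k+1$ contains only the pinned entry $b_{k+1}$. As $v_s$ cannot slide, we get $v_s<_Pb_{k+1}\le_Pu_s$, contrary to Lemma~\ref{lem:ladder}.

Finally, suppose $a_{i-t}$ exists. Every switch with first coordinate less than $i$ has height less than $\eps$, so by \eqref{eq:gamma} this entry starts left of column $i-t+\eps=c$. It cannot enter that column, being less than $u_0$. Hence the earlier ladders finish left of column $c$, and $u_0$ is the rightmost lone entry of row $r+1$.
\end{proof}

\section{$s$-Positivity}\label{sec:spos}
By Lemma~\ref{lem:defect}, an array that is not a $P$-tableau lies in the tail of at least one string. Its first defect makes a consistent choice among these tails.

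\begin{proposition}\label{prop:tails}
The set of $P$-arrays that are not $P$-tableaux is a disjoint union of tails of strings.
\end{proposition}
\begin{proof}
Order the positions by reading the columns from left to right, and each column from bottom to top. If $A$ is not a $P$-tableau, let $(r+1,c)$ be its first defect. By Lemma~\ref{lem:defect}, $A$ lies in the tail $\tau(A)$ of its $r$-string, and $(c-1,c)$ is its first cut of height $1$. It is enough to show that every $B\in\tau(A)$ has the same first defect as $A$, since then $\tau(B)=\tau(A)$.

Every array in $\tau(A)$ has $\eps_r\ge1$, so its first cut of height $1$ comes no later than its last peak. Applying $f_r$ therefore moves no entry of this cut, and it remains the first cut of height $1$. Hence every $B\in\tau(A)$ has $(c-1,c)$ as its first cut of height $1$, with the same entries $a_1,\ldots,a_{c-1}$ and $b_1,\ldots,b_c$ as $A$.

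By Lemma~\ref{lem:defect}, $(r+1,c)$ is a defect of $B$. Since the other rows are unchanged, $B$ agrees with $A$ in all positions up to and including $(r+1,c)$. Whether an earlier position is a defect depends only on that position and the one directly above it, and both lie in this range. So $B$, like $A$, has no earlier defect.
\end{proof}

We can now prove the main result, which is \cite[Theorem~6.2]{Ehr22}.

\begin{theorem}\label{thm:main}
For every connected component $C$ of the $P$-array crystal,
\[
\ch(C)=\sum_Ts_{\wt(T)},
\]
where $T$ runs over the $P$-tableaux in $C$.
\end{theorem}
\begin{proof}
Fix $N\ge\#P$. Let $C_N$ be the set of arrays in $C$ that use only the first $N$ rows, and let $\chi=\sum_{A\in C_N}x^{\wt(A)}$. Every $P$-tableau in $C$ lies in $C_N$.

For each $r<N$, the set $C_N$ is a union of $r$-strings. By Proposition~\ref{prop:strings}, the generating functions of an $r$-string and of its tail are
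\[
M\sum_{s=0}^kx_r^{k-s}x_{r+1}^s
\qquad\text{and}\qquad
x_{r+1}M\sum_{s=0}^{k-1}x_r^{k-1-s}x_{r+1}^s,
\]
where $M$ is a monomial in which $x_r$ and $x_{r+1}$ have equal exponents. The first is symmetric in $x_r$ and $x_{r+1}$, so $\chi$ is a symmetric polynomial. The second becomes symmetric in $x_r$ and $x_{r+1}$ when multiplied by $x^\delta$, and is then annihilated by $J$.

Row $r+1$ is nonempty throughout the tail of an $r$-string. So a tail that meets $C_N$ has $r<N$ and is contained in $C_N$. Proposition~\ref{prop:tails} now gives
\[
J(x^\delta)\,\chi=J(x^\delta\chi)=\sum_TJ(x^{\delta+\wt(T)}).
\]
By \eqref{eq:schur} we have $\chi=\sum_Ts_{\wt(T)}(x_1,\ldots,x_N)$. This holds for all $N\ge\#P$, which proves the theorem.
\end{proof}

Summing over all components recovers Gasharov's expansion of $X_{\inc(P)}$. In the present language, the involution of \cite{Ehr22} reverses the tails in Proposition~\ref{prop:tails}.

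\section{Natural Unit Interval Orders}\label{sec:nuio}
Lemma~\ref{lem:ladder} also yields the graded refinement in \cite[Section~7]{Ehr22}.

\begin{definition}\cite{SW16}
A poset $P$ on a finite set of natural numbers is a \textbf{natural unit interval order} if, whenever $u<_Pw$, we have $u<w$, and also $u<v<w$ for every $v$ incomparable to both. An \textbf{ascent} of a $P$-array $A$ is a pair of incomparable elements in which the smaller number lies in the higher row. Writing $\asc(A)$ for the number of ascents, the \textbf{chromatic quasisymmetric function} of $\inc(P)$ is
\[
X_{\inc(P)}(x,q)=\sum_{A\in\parrays}q^{\asc(A)}x^{\wt(A)}.
\]
\end{definition}

Such a poset is (3+1)-free, since a number incomparable to all of a $3$-chain would be both smaller and larger than its middle element.

\begin{theorem}\label{thm:asc}
For a natural unit interval order, all arrays in a connected component $C$ have the same number $\asc(C)$ of ascents.
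\end{theorem}
\begin{proof}
Let $f_r$ flip the ladder $K$, with entries $u_0,\ldots,u_t$ and $v_1,\ldots,v_t$. Incomparable entries of rows $r$ and $r+1$ lie in a common ladder, so the flip affects only the ascents inside $K$. By Lemma~\ref{lem:ladder} and the (3+1)-free condition, the incomparable pairs in $K$ are exactly $\{u_{s-1},v_s\}$ and $\{v_s,u_s\}$ for $1\le s\le t$. We have $u_{s-1}<v_s<u_s$ as numbers, and $u_{s-1}$ shares a row with $u_s$. So for each $s$ exactly one of the two pairs is an ascent, both before and after the flip.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:asc} together give the Schur expansion of Shareshian and Wachs \cite{SW16}, one component at a time.

\begin{corollary}
For a natural unit interval order $P$,
\[
X_{\inc(P)}(x,q)=\sum_Cq^{\asc(C)}\ch(C)=\sum_Tq^{\asc(T)}s_{\wt(T)},
\]
where $C$ runs over the connected components of the crystal and $T$ over the $P$-tableaux.
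\end{corollary}

\end{document}
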